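\documentclass[aip,jcp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{A high-temperature master equation that is accurate at all times and for all relaxation rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-temperature master equation (HTME) of Zamar and Taboada extends the
Abragam-Redfield-Hubbard inhomogeneous equation (ARH-IME) to strongly ordered spin states by
linearizing the Boltzmann factors of the Lindblad equation. We show that this procedure is not
uniformly valid. In a six-level system, at any high temperature, the HTME can invert a
long-lived coherence, and its worst-case error is the largest possible. Higher Taylor or
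Pad\'e truncations fail in the same way. We then derive a double-commutator equation that
differs from the linearized one by a single counterterm. Its propagator stays within
$\frac32(\beta W)^2$ of the Lindblad propagator in the Hilbert-Schmidt norm, where $W$ is the
width of the spin spectrum and $\beta W\le1$. The bound holds for all times, initial states and
couplings, and involves neither a relaxation gap nor the dimension $d$. The construction extends
to every order $n$, with a trace-norm error $O((\beta W)^{n+1}\sqrt{\ln d})$, and we prove that
this rate is sharp. As applications we obtain (i) a uniform error bound for the ARH-IME,
(ii) a sufficient condition for the validity of the HTME, and (iii) the optimal error caused by
approximate spectral densities.
\end{abstract}

\maketitle

\section{Introduction}

The theory of nuclear spin relaxation was built in the 1950s and 1960s on the Markovian equation
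for a spin system weakly coupled to a thermal lattice \cite{bloch,redfield,hubbard,abragam}.
Under the secular approximation this equation has the Lindblad form \cite{davies,gksl}. In
practice it is usually replaced by the Abragam-Redfield-Hubbard inhomogeneous master equation
(ARH-IME),
\begin{equation}\label{arh}
\dot\rho=\Gamma_0(\rho-\rho_{eq}),
\end{equation}
where $\Gamma_0$ is the semiclassical double commutator and $\rho_{eq}$ is the Gibbs state.
Homogeneous variants were introduced by Jeener and by Levitt and Di Bari \cite{hme}.

Long-lived states have renewed interest in the limits of Eq.~(\ref{arh}). Bengs and Levitt
\cite{bengs} showed that it misses the coupling between singlet and Zeeman order. They proposed a
Lindblad equation with thermally corrected classical spectral densities. Barbara \cite{barbara}
and Rodin and Abergel \cite{rodin} related that equation to the early theories. Zamar and Taboada
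\cite{zt} then linearized the Lindblad generator in $\beta\omega$ without assuming weak order.
Their high-temperature master equation (HTME) is the ARH-IME plus a correction, and it recovers
singlet-triplet conversion.

Ref.~\cite{zt} does not bound the error of the solution. This matters because a small error in a
generator can accumulate over the lifetime of the slowest mode, and the states of interest are
those that live much longer than $T_1$. Time-uniform bounds exist for general perturbations of
quantum Markov processes \cite{szehr,cubitt} and for the Born-Markov and secular steps
\cite{merkli,ikeuchi,pei}. They depend on a relaxation gap or a mixing time. The bound of Ikeuchi
and Mori \cite{ikeuchi}, for instance, contains the ratio of the dissipation strength to the gap,
and that of Pei and Chen \cite{pei} assumes rapid mixing. Such bounds deteriorate as a state
becomes longer lived. Stability under changes of the coefficients has also been studied for
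classical uniformly elliptic diffusions \cite{chen}.

This work has three aims:

i) to decide whether the HTME is accurate uniformly in time and in the couplings;

ii) to construct a high-temperature equation that is;

iii) to determine the exact order of its error, including the dependence on the number of spins.

Section~\ref{sec:lindblad} writes the Lindblad equation as a weighted double commutator.
Section~\ref{sec:ht} answers (i) in the negative, introduces the new equation and states the main
bounds. Section~\ref{sec:app} contains applications and the proof of sharpness.
Section~\ref{sec:op} proves the trace-norm bound, and Secs.~\ref{sec:disc}--\ref{sec:concl} discuss
and summarize the results.

\section{The quantum Markovian master equation}\label{sec:lindblad}

\subsection{Relaxation channels}

Set $\hbar=1$ and $\beta=1/k_BT$. The spin Hamiltonian $H$ acts in dimension $d$, and we choose
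the zero of energy so that its spectrum lies in $[-W/2,W/2]$. The coupling is
$\sum_\alpha A_\alpha\otimes B_\alpha$ with Hermitian factors. The eigenoperator components of
$A_\alpha$ obey $[H,A_\alpha(\omega)]=-\omega A_\alpha(\omega)$ and
$A_\alpha(-\omega)=A_\alpha(\omega)^\dagger$. As in Ref.~\cite{zt}, the reference dynamics is the
secular Born-Markov equation in the interaction picture, without Lamb shift:
\begin{equation}\label{lindblad}
\dot\rho=\Gamma\rho=\sum_{\omega,\alpha,\alpha'}\mathcal J_{\alpha\alpha'}(\omega)
\Big(A_{\alpha'}(\omega)\rho A_\alpha(\omega)^\dagger
-\tfrac12\{A_\alpha(\omega)^\dagger A_{\alpha'}(\omega),\rho\}\Big).
\end{equation}
The matrices $\mathcal J(\omega)$ are positive semidefinite and satisfy
$\mathcal J(-\omega)=e^{-\beta\omega}\mathcal J(\omega)^T$. Hence
$J(\omega)=e^{-\beta\omega/2}\mathcal J(\omega)$ is symmetric, in the sense that
$J(-\omega)=J(\omega)^T$.

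For each $\omega\ge0$ write $J_{\alpha\alpha'}(\omega)=\sum_k f^*_{k\alpha}f_{k\alpha'}$, with
real $f$ if $\omega=0$, and put $V_k=\sum_\alpha f_{k\alpha}A_\alpha(\omega)$. Negative frequencies
give the adjoint operators. We thus have finitely many channels $k$ and a pairing
$k\leftrightarrow\bar k$ such that
\begin{equation}
[H,V_k]=-\omega_kV_k,\qquad V_{\bar k}=V_k^\dagger,\qquad\omega_{\bar k}=-\omega_k,
\end{equation}
where $\bar k=k$ at zero frequency. With
$\D[V]\rho=V\rho V^\dagger-\frac12\{V^\dagger V,\rho\}$,
\begin{equation}\label{channels}
\Gamma=\sum_k e^{\beta\omega_k/2}\,\D[V_k].
\end{equation}

Often only an approximation $\tilde J$ to $J$ is available, such as a classical spectral density.
We say that a symmetric $\tilde J$ has \emph{accuracy} $\delta$ if
\begin{equation}\label{accuracy}
e^{-\delta}J(\omega)\le\tilde J(\omega)\le e^{\delta}J(\omega)
\end{equation}
as matrices, at every transition frequency. The two quadratic forms can then be diagonalized
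simultaneously. Using $\tilde J$ therefore amounts to multiplying channel $k$ by a number
$c_k=c_{\bar k}\in[e^{-\delta},e^\delta]$.

\subsection{Double-commutator form}

Let $MX=\frac12\{H,X\}$. This superoperator multiplies the matrix element between energies $E$ and
$E'$ by $(E+E')/2$. For entire functions $a,b$ define
\begin{equation}\label{family}
\Gamma[a,b,c]\,\rho=-\frac12\sum_kc_k\,\big[V_k^\dagger,\;a(M)\,[V_k,\,b(M)\rho]\,\big].
\end{equation}
Since $e^{\beta M}X=e^{\beta H/2}Xe^{\beta H/2}$, we have
\[
e^{-\beta M}[V_k,e^{\beta M}\rho]=e^{\beta\omega_k/2}V_k\rho-e^{-\beta\omega_k/2}\rho V_k .
\]
Adding the terms $k$ and $\bar k$ gives
\begin{equation}\label{exact}
\Gamma=\Gamma[e^{-\beta x},e^{\beta x},1].
\end{equation}
This is the known divergence form of a generator with detailed balance \cite{carlen}.

We write $\|X\|_p=(\tr|X|^p)^{1/p}$, and $\|\cdot\|_{p\to p}$ for the induced norm of a
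superoperator. The case $p=2$ is the Liouville-space norm customary in NMR. The case $p=1$ controls
the outcome probabilities of all measurements.

\section{High-temperature approximation}\label{sec:ht}

\subsection{Truncation of the Boltzmann factor}

Truncating the Boltzmann factors in Eq.~(\ref{channels}) produces a generator
\begin{equation}\label{gammag}
\Gamma_g=\sum_kg(\beta\omega_k)\D[V_k],\qquad r(x)=\frac{g(-x)}{g(x)},
\end{equation}
in which $r(x)$ approximates $e^{-x}$. The HTME (Sec.~III of Ref.~\cite{zt}) keeps the downward
rates and multiplies them by $1-\beta\omega$ to obtain the upward ones. It therefore has
$r(x)=1-x$ for $x>0$.

Consider a three-level system $\ket0,\ket1,\ket2$ with energies $-\omega,0,\omega$, together with a
spin-$\frac12$ whose Zeeman energy we set to zero. The channels are
\begin{equation}\label{six}
V_1=\sqrt\gamma\,(\ket0\bra1+\ket1\bra2)\otimes\mathbb I,\qquad
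V_2=\sqrt\gamma\,\ket0\bra2\otimes e^{i\eta\sigma_z/2},
\end{equation}
and their adjoints. They arise from coupling $V_1+V_1^\dagger$ and $V_2+V_2^\dagger$ to independent
baths. For small $\eta$ the spin-$\frac12$ carries a long-lived coherence.

\begin{theorem}\label{thm:nogo}
Let $x=\beta\omega>0$. Suppose that $g$ is positive at $\pm x$ and $\pm2x$, and that
$r(x)^2\ne r(2x)$. For the system (\ref{six}) there is a state $\rho_0$ such that
\begin{equation}
\lim_{\eta\to0^+}\;\sup_{t\ge0}\big\|e^{t\Gamma_g}\rho_0-e^{t\Gamma}\rho_0\big\|_1=2 .
\end{equation}
\end{theorem}

The value 2 is the largest possible distance between two states. We use the following standard
consequence of matrix perturbation theory \cite{kato}.

\begin{lemma}\label{lem:avg}
Let $Q(\eta)=Q+\eta Q'+O(\eta^2)$, where $Q$ is an irreducible rate matrix with $\mathbf1^TQ=0$
and stationary distribution $v$. For $\tau>0$,
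\[
\lim_{\eta\to0^+}e^{\tau Q(\eta)/\eta}=\exp(\tau\,\mathbf1^TQ'v)\;v\mathbf1^T .
\]
\end{lemma}

\begin{proof}
The simple eigenvalue $0$ moves to $\eta\,\mathbf1^TQ'v+O(\eta^2)$, and its projector tends to
$v\mathbf1^T$. The rest of the spectrum stays a fixed distance to the left of the imaginary axis,
so its contribution vanishes in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Operators that are diagonal in the three-level index $m$ remain so. The amplitudes
$z_m=\bra{m,\uparrow}\rho\ket{m,\downarrow}$ obey $\dot z=Q(\eta)z$. Here $Q(0)$ is the rate matrix
of the three-level ring, and $Q(\eta)$ is obtained by multiplying the entry for $2\to0$ by
$e^{i\eta}$ and the entry for $0\to2$ by $e^{-i\eta}$. Thus $\mathbf1^TQ'v=ij$, where
\[
j=\gamma\,[\,g(2x)v_2-g(-2x)v_0\,]
\]
is the stationary current around the ring.

If $j=0$, the current vanishes on all three edges. Then $v_1=r(x)v_0$, $v_2=r(x)v_1$ and
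$v_2=r(2x)v_0$, which contradicts the hypothesis. (This is Kolmogorov's cycle criterion.) So
$j\neq0$ for $\Gamma_g$, while $j=0$ for $\Gamma$.

Take $\rho_0$ to be the product of a diagonal three-level state and the state with $\sigma_x=1$.
Then $\langle\sigma_x\rangle=2\,\mathrm{Re}\sum_mz_m$. At $t=\pi/(\eta|j|)$, Lemma~\ref{lem:avg}
gives $\langle\sigma_x\rangle\to-1$ under $\Gamma_g$ and $\langle\sigma_x\rangle\to+1$ under
$\Gamma$. The trace norm of the difference is at least the difference of these expectations.
\end{proof}

For the HTME, $r(x)^2-r(2x)=x^2$. The theorem therefore applies whenever $0<\beta\omega<\frac12$,
however high the temperature. The linearization drives a spurious current, and each turn around the
ring rotates the long-lived coherence by $\eta$. The resulting frequency shift is of first order in
$\eta$, whereas the linewidth is of second order. By linearity the sign inversion also occurs for an
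arbitrarily small transverse polarization, so weak order does not prevent it.

Higher truncations do not help. Suppose that $r(x)=1-x+O(x^2)$ is rational. If $r(x)^2=r(2x)$ held
identically, then $r(x)=r(x/2^m)^{2^m}\to e^{-x}$, which is not rational. The equality can thus hold
at only finitely many points. Every Taylor or Pad\'e truncation fails for all sufficiently small
$x>0$.

Nor can any generator $G_0+\beta G_1$ succeed, even if $G_0$ and $G_1$ are tailored to the
couplings. Suppose that at fixed $V_k$ its propagator differs from $e^{t\Gamma}$ by $o(\beta)$ at
each $t$. Matching the orders $\beta^0$ and $\beta^1$ and differentiating at $t=0$ shows that it
equals
\begin{equation}\label{lin}
\Gamma_{\rm lin}=\sum_k\Big(1+\frac{\beta\omega_k}2\Big)\D[V_k].
\end{equation}
For this generator $r(x)^2-r(2x)=2x^3/[(2+x)^2(1+x)]\neq0$, and Theorem~\ref{thm:nogo} applies
again.

\subsection{The factorized equation}

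We truncate the two weights in Eq.~(\ref{exact}) separately, and do not truncate their product.
With $T_n(y)=\sum_{m=0}^ny^m/m!$, define
\begin{equation}\label{gamman}
\Gamma_n=\Gamma[T_n(-\beta x),\,T_n(\beta x),\,c].
\end{equation}
The generator $\Gamma_0$ is the double commutator of Eq.~(\ref{arh}). The generator
$\Gamma_\infty$ is the Lindblad generator built from $\tilde J$, as in Ref.~\cite{bengs}. Each
$\Gamma_n$ preserves the trace and Hermiticity.

For $n=1$ we use $[V_k,M\rho]-M[V_k,\rho]=\frac12\omega_k\{V_k,\rho\}$ and find
\begin{equation}\label{new}
\boxed{\;\dot\rho=\sum_kc_k\Big(-\frac12[V_k^\dagger,[V_k,\rho]]
-\frac{\beta\omega_k}4[V_k^\dagger,\{V_k,\rho\}]
+\frac{\beta^2}8\big[V_k^\dagger,\{H,[V_k,\{H,\rho\}]\}\big]\Big)\;}
\end{equation}
For $c_k=1$ the first two terms are $\Gamma_{\rm lin}$, which agrees with the HTME to first order.
The last term is the counterterm. It restores exact detailed balance, with stationary state
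proportional to $(1+\beta H)^{-1}$. By the preceding paragraphs, degree two in $\beta$ is the lowest
that a uniformly accurate first-order equation can have.

\begin{theorem}\label{thm:main}
Let $\beta W\le1$, and let $\Gamma_n$ be built from spectral densities of accuracy $\delta$. For
every $n\ge0$, every $H$ and all couplings:

(a) In the Hilbert-Schmidt norm,
\begin{equation}\label{hs}
\sup_{t\ge0}\|e^{t\Gamma_n}-e^{t\Gamma}\|_{2\to2}\le
\frac{12}{(n+1)!}\Big(\frac{\beta W}2\Big)^{n+1}+\frac32\,\delta .
\end{equation}

(b) In the trace norm, with $\ell=\max(2,\ln d)$ and an absolute constant $C$,
\begin{equation}\label{trace}
\sup_{t\ge0}\|e^{t\Gamma_n}-e^{t\Gamma}\|_{1\to1}\le C\big[(\beta W)^{n+1}+\delta\big]\sqrt\ell ,
\end{equation}
whenever the right-hand side is at most $1$. One may take $C=5\times10^5$.

For $n=\infty$ both bounds hold with the terms in $\beta W$ omitted.
\end{theorem}

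The equilibrium state need not be unique, and no relaxation rate appears in the bounds. For
Eq.~(\ref{new}) with exact spectral densities, part (a) gives $\frac32(\beta W)^2$. An ancilla can be
counted as part of the system, so part (b) also holds in the diamond norm with $d$ replaced by
$d^2$. We prove (a) now and (b) in Sec.~\ref{sec:op}.

\subsection{The Hilbert-Schmidt bound}

\begin{proposition}\label{prop:hs}
Let $c_k>0$ and let $a,b$ be positive on $[-W/2,W/2]$. Suppose that on this interval
$|\ln(c_ka(x)e^{\beta x})|\le\mu$ and $|\ln(b(x)e^{-\beta x})|\le\nu$. Then
\begin{equation}\label{prophs}
\sup_{t\ge0}\|e^{t\Gamma[a,b,c]}-e^{t\Gamma}\|_{2\to2}\le e^{\beta W/2+\nu}\,(0.5\,\mu+2.51\,\nu).
\end{equation}
\end{proposition}

\begin{proof}
For $0\le\lambda\le1$ put
\[
a_{k\lambda}=e^{-\beta x}(c_kae^{\beta x})^\lambda,\qquad
b_\lambda=e^{\beta x}(be^{-\beta x})^\lambda .
\]
The corresponding generator is $-KB$, with $B=b_\lambda(M)$ and
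$K=\frac12\sum_k[V_k^\dagger,a_{k\lambda}(M)[V_k,\cdot\,]]$. In the Hilbert-Schmidt product,
$B>0$, $K\ge0$ and $-\mu K\le\partial_\lambda K\le\mu K$.

Set $G=B^{1/2}KB^{1/2}$, $F=B^{1/2}(\partial_\lambda K)B^{1/2}$ and $S=B^{-1}\partial_\lambda B$.
Then $-\mu G\le F\le\mu G$ and $\|S\|\le\nu$. Duhamel's formula gives
\begin{equation}\label{duhamel}
\partial_\lambda e^{-tKB}=-B^{-1/2}\int_0^te^{-(t-u)G}(F+GS)\,e^{-uG}\,du\;B^{1/2}.
\end{equation}

For the term in $F$ we use $|\langle X,FY\rangle|\le\mu\|G^{1/2}X\|_2\|G^{1/2}Y\|_2$ and
$\int_0^\infty\|G^{1/2}e^{-uG}X\|_2^2\,du\le\frac12\|X\|_2^2$. By the Cauchy-Schwarz inequality its
integral has norm at most $\mu/2$.

For the term in $GS$ we use $\|Ge^{-uG}\|\le1/(eu)$. The integral over $[0,t/2]$ has norm at most
$\nu\ln2/e$. Integration by parts turns the integral over $[t/2,t]$ into
\[
Se^{-tG}-e^{-tG/2}Se^{-tG/2}+\int_{t/2}^te^{-(t-u)G}SGe^{-uG}\,du ,
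\]
whose norm is at most $\nu(2+\ln2/e)$.

Finally, $2+2\ln2/e<2.51$ and $\|B^{1/2}\|\|B^{-1/2}\|\le e^{\beta W/2+\nu}$. Integrating
Eq.~(\ref{duhamel}) over $\lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For complex $y$,
\begin{equation}\label{taylor}
|1-e^{-y}T_n(y)|=\frac1{n!}\Big|\int_0^yu^ne^{-u}du\Big|\le\frac{e^{|y|}|y|^{n+1}}{(n+1)!}.
\end{equation}
Let $Y=\beta W/2\le\frac12$. For $n\ge1$ and $|y|\le Y$ the right-hand side is below $0.2061$. We may
therefore take $\nu=1.85\,Y^{n+1}/(n+1)!<0.232$ and $\mu=\nu+\delta$. The prefactor in
Eq.~(\ref{prophs}) is then below $2.08$, and $2.08\times3.01\times1.85<12$. For $n=0$ take $\nu=Y$
and $\mu=Y+\delta$, with prefactor at most $e$. For $n=\infty$ take $\nu=0$ and $\mu=\delta$.
\end{proof}

\section{Application}\label{sec:app}

\subsection{The inhomogeneous equation}

Since $\Gamma\rho_{eq}=0$, the solutions of Eqs.~(\ref{arh}) and (\ref{lindblad}) differ by
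$(e^{t\Gamma_0}-e^{t\Gamma})(\rho_0-\rho_{eq})$. Theorem~\ref{thm:main} with $n=0$ gives
\begin{equation}\label{arhbound}
\|\rho_{\rm ARH}(t)-\rho(t)\|_2\le\big(6\beta W+\tfrac32\delta\big)\,\|\rho_0-\rho_{eq}\|_2
\qquad(t\ge0).
\end{equation}
The ARH-IME thus has a small relative error for every initial state. Weak order serves only to make
the last factor small, so that the error falls below the thermal polarization. In particular, the
ARH-IME is uniformly accurate for the system (\ref{six}), where the HTME is not.

\subsection{One transition frequency and singlet-triplet conversion}

Suppose that every $\omega_k$ is $0$ or $\pm\omega$, and that $\beta W\le\frac12$. Define $\beta'$ by
$e^{-\beta'\omega}=1-\beta\omega$, so that $0\le\beta'-\beta\le\beta^2\omega$. The HTME generator
then equals $\Gamma[e^{-\beta'x},e^{\beta'x},c]$, with $c_k=e^{(\beta-\beta')|\omega_k|/2}$.
Proposition~\ref{prop:hs} applies with $\mu=2\nu=\beta^2\omega W$ and gives
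\begin{equation}
\sup_{t\ge0}\|e^{t\Gamma_{\rm HTME}}-e^{t\Gamma}\|_{2\to2}\le3\beta^2\omega W .
\end{equation}
Both examples of Ref.~\cite{zt}, the two-level system and the spin pair in a random field, have a
single transition frequency. This explains why the HTME succeeds for them.

Dipolar relaxation of a spin pair involves both $\omega$ and $2\omega$, and Eq.~(\ref{new}) covers
this case as well. For protons at 600~MHz and 300~K, $\beta W=2\beta\omega\approx1.9\times10^{-4}$.
With exact spectral densities, the Hilbert-Schmidt error of Eq.~(\ref{new}) is below
$6\times10^{-8}$ for a pure singlet preparation. This holds at all times and for any ratio
$T_S/T_1$. For comparison, the thermal signal is
$\|\rho_{eq}-\mathbb I/4\|_2\approx3\times10^{-5}$.

\subsection{Many spins: sharpness of the bounds}

\begin{theorem}\label{thm:sharp}
Let $N\ge2$.

(a) For each $n\ge0$ there is $\kappa_n>0$ with the following property. If $0<\beta W\le\kappa_n$,
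there is a system of $N+1$ spins-$\frac12$ for which, with exact spectral densities,
\[
\sup_{t\ge0}\|e^{t\Gamma_n}-e^{t\Gamma}\|_{1\to1}\ge\kappa_n\min\{1,(\beta W)^{n+1}\sqrt N\}.
\]

(b) Let $\delta\le\frac12$. Any method that predicts the state of $N$ spins-$\frac12$ from spectral
densities of accuracy $\delta$ has a worst-case trace-norm error of at least
$\frac1{90}\min\{1,\delta\sqrt N\}$.
\end{theorem}

Since $\ln d$ is proportional to $N$, both terms of Eq.~(\ref{trace}) have the correct order. The
proof uses an elementary estimate, derived in Appendix~\ref{app:binomial}.

\begin{lemma}\label{lem:binomial}
Let $N\ge2$ spins start up and flip independently, either at rate $R$ or at rate $(1+\theta)R$, with
$0<\theta\le1$. At $t=1/(2R)$ the two distributions are at $\ell^1$ distance at least
$\frac1{45}\min\{1,\theta\sqrt N\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
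(a) Take a control spin with levels $\ket\pm$ at $\pm W/2$, and $N$ spins without Zeeman energy. The
channels are $\sqrt{\gamma/\eta}\,\ket-\bra+$, its adjoint, and
$\sqrt\gamma\,\ket+\bra+\otimes\sigma_x^{(i)}$ for $i=1,\dots,N$. On diagonal states,
$\Gamma[a,b,1]$ is a rate equation. A transition from energy $E$ to $E'$ has a rate equal to the
squared matrix element times $a(\frac{E+E'}2)\,b(E)$. The stationary populations $v_\pm$ of the
control spin are therefore proportional to $1/b(\pm W/2)$.

Consider a product of $m$ of the operators $\sigma_z^{(i)}$. Its expectations, resolved by the state
of the control spin, evolve with the $2\times2$ matrix
\[
\eta^{-1}Q-2m\gamma\,a(W/2)\,b(W/2)\,\mathrm{diag}(1,0),
\]
where $\eta^{-1}Q$ is the rate matrix of the control spin. By Lemma~\ref{lem:avg}, as $\eta\to0$ the
expectation of the product decays as $e^{-2mRt}$, with
\[
R=\frac{\gamma\,a(W/2)}{1/b(W/2)+1/b(-W/2)} .
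\]
In this limit the $N$ spins flip independently at rate $R$.

Let $R_n$ and $R_\infty$ be the values for $\Gamma_n$ and $\Gamma$, and put $y=\beta W/2$. From
$T_n(y)=e^y[1-y^{n+1}/(n+1)!+O(y^{n+2})]$ we obtain
\[
\ln\frac{R_n}{R_\infty}=\frac{3(-1)^n-1}2\,\frac{y^{n+1}}{(n+1)!}+O(y^{n+2}).
\]
The leading coefficient never vanishes. For small $y$, the larger rate is thus $1+\theta$ times the
smaller one, with $y^{n+1}/[2(n+1)!]\le\theta\le1$. Apply Lemma~\ref{lem:binomial} and choose $\eta$
small enough.

(b) Take $H=0$ and the channels $\sqrt\gamma\,\sigma_x^{(i)}$. The true spectral densities $\tilde J$
and $e^\delta\tilde J$ are both compatible with the data $\tilde J$. Lemma~\ref{lem:binomial} applies
to them with $\theta=e^\delta-1\in[\delta,1]$. Any prediction misses one of the two states by at
least half their distance.
\end{proof}

\section{High-temperature approximation in operator form: the trace norm}\label{sec:op}

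Converting Eq.~(\ref{hs}) directly to the trace norm would cost a factor $\sqrt d$, which is
exponential in the number of spins. We work instead with a Schatten index $p$ close to 1.

\begin{proposition}\label{prop:p}
Let $\beta W\le1$, $2\le q<\infty$, $1/p+1/q=1$ and $0<\Delta\le1/(4\sqrt q)$. Suppose that for all
complex $x$ with $|x|\le3W$,
\[
|a(x)e^{\beta x}-1|\le\Delta,\qquad|e^{\beta x}/b(x)-1|\le\Delta,\qquad|c_k-1|\le\Delta .
\]
Then $\sup_{t\ge0}\|e^{t\Gamma[a,b,c]}-e^{t\Gamma}\|_{p\to p}\le864\,\Delta\sqrt q$.
\end{proposition}

Theorem~\ref{thm:main}(b) follows from this. Put $\varepsilon=(\beta W)^{n+1}+\delta$. Since
$3^m/m!\le9/2$, Eq.~(\ref{taylor}) gives $|1-e^{-y}T_n(y)|\le91\varepsilon$ for $|y|\le3\beta W$. When
$C\varepsilon\sqrt\ell\le1$, the hypotheses therefore hold with $q=\ell$ and $\Delta=200\varepsilon$.
Moreover $\|X\|_p\le\|X\|_1\le d^{1/q}\|X\|_p$ and $d^{1/q}\le e$. Finally,
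$864\times200\times e<5\times10^5$.

The difficulty in Proposition~\ref{prop:p} is that $a(M)$ and $b(M)$ act on matrices from both
sides. We first replace them by scalar functions, by resolving the state with respect to an auxiliary
energy variable. This device is related to energy-resolved master equations \cite{esposito} and to
the crossed-product reduction in operator algebras \cite{hjx}.

\subsection{Energy-resolved equation}

For real $E$ let $P_E$ be the spectral projector of $H$ on $[E-W,E+W]$. It equals $\mathbb I$ for
$|E|\le W/2$ and vanishes outside $I=[-3W/2,3W/2]$. It also satisfies $V_kP_E=P_{E-\omega_k}V_k$.

Let $\X_\omega$ be the space of matrix functions with $X(E)=P_{E-\omega/2}X(E)P_{E+\omega/2}$, normed
by $\|X\|^p=\int\|X(E)\|_p^p\,dE$. All these functions vanish outside $I$. For a matrix $Z$ and a
function $X$, define
\begin{align}
(\iota_\omega Z)(E)&=P_{E-\omega/2}ZP_{E+\omega/2},\\
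(\nabla_kX)(E)&=V_kX(E+\omega_k/2)-X(E-\omega_k/2)V_k,\\
(\Theta X)(E)&=EX(E)-\tfrac12\{H,X(E)\}.
\end{align}
The operator $\nabla_k$ maps $\X_\omega$ to $\X_{\omega+\omega_k}$. Its adjoint with respect to
$\int\tr(X^\dagger Y)\,dE$ is $\nabla_{\bar k}$. The commutation rules of $V_k$ with $P_E$ and $H$ give
\begin{equation}\label{intertwine}
\nabla_k\iota_\omega Z=\iota_{\omega+\omega_k}[V_k,Z],\qquad
M\iota_\omega=\iota_\omega M,\qquad\nabla_k\Theta=\Theta\nabla_k .
\end{equation}
For the last identity, use $V_kMX=MV_kX+\frac12\omega_kV_kX$ and
$(MX)V_k=M(XV_k)-\frac12\omega_kXV_k$. The extra terms cancel the shifts of $E$.

On $\X_0$ we have $\|\Theta\|\le W$, because $\Theta X=\frac12\{(E-H)P_E,X\}$. In addition,
\begin{equation}\label{norms}
W\|Z\|_p^p\le\|\iota_0Z\|^p\le3W\|Z\|_p^p .
\end{equation}

For bounded scalar functions $h_k=h_{\bar k}$ on $I$, define the operator
$K[h]=\frac12\sum_k\nabla_{\bar k}\,h_k\nabla_k$ on $\X_0$. For complex $\zeta$ put
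\begin{equation}
G(\zeta)=-K[c_k\,a(E-\zeta)]\;b(E-\zeta).
\end{equation}
This is an entire function of $\zeta$, and its Taylor coefficients commute with $\Theta$.
Substituting $\Theta$ for $\zeta$ in such power series respects products. Since $E-\Theta=M$,
Eq.~(\ref{intertwine}) yields $G(\Theta)\iota_0=\iota_0\Gamma[a,b,c]$.

For the exact weights the dependence on $\zeta$ cancels. One obtains $G_*=-K[w]\,w^{-1}$, with
$w(E)=e^{-\beta E}$, and $G_*\iota_0=\iota_0\Gamma$. By Cauchy's formula,
\[
e^{tG(\Theta)}-e^{tG_*}=\frac1{2\pi i}\oint_{|\zeta|=3W/2}
\big(e^{tG(\zeta)}-e^{tG_*}\big)(\zeta-\Theta)^{-1}\,d\zeta .
\]
The resolvent has norm at most $2/W$, so the integral costs a factor 3. Equation~(\ref{norms}) costs
at most another factor 3. Hence
\begin{equation}\label{reduction}
\|e^{t\Gamma[a,b,c]}-e^{t\Gamma}\|_{p\to p}\le9\max_{|\zeta|=3W/2}\|e^{tG(\zeta)}-e^{tG_*}\| .
\end{equation}

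\subsection{Stability under complex weights}

Put $s=q^{-1/2}$. Let $\X^w$ be the space $\X_0$ with the norm
$(\int w\,\|X(E)\|_p^p\,dE)^{1/p}$. The next two lemmas are proved in Appendices~\ref{app:sector}
and \ref{app:mass}.

\begin{lemma}\label{lem:sector}
Let $\epsilon_k=\epsilon_{\bar k}$ be complex functions on $I$ with $|\epsilon_k|\le s$, and let
$A=-w^{-1}K[w(1+\epsilon_k)]$. Then $e^{\tau A}$ is a contraction on $\X^w$ for
$|\arg\tau|\le\arcsin s$.
\end{lemma}

\begin{lemma}\label{lem:mass}
Let $A$ and $\chi$ be bounded operators on a Banach space, and let $0<s<1$. Suppose that
$\|e^{\tau A}\|\le1$ for $|\arg\tau|\le\arcsin s$ and that $\|\chi\|\le s/4$. Then
\[
\big\|e^{t(1+\chi)^{-1}A}(1+\chi)^{-1}\big\|\le2\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:p}]
Fix $\zeta$ with $|\zeta|=3W/2$, so that $|E-\zeta|\le3W$ on $I$. By hypothesis,
\[
c_ka(E-\zeta)=e^{\beta\zeta}w\,(1+\epsilon_k),\qquad 1/b(E-\zeta)=e^{\beta\zeta}w\,(1+\chi),
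\]
with $|\epsilon_k|\le3\Delta$ and $|\chi|\le\Delta$. For complex $\lambda$ define
\[
G_\lambda=-K[w(1+\lambda\epsilon_k)]\,\big[w(1+\lambda\chi)\big]^{-1}.
\]
The endpoints $\lambda=0$ and $\lambda=1$ give $G_*$ and $G(\zeta)$. Let $A_\lambda$ be the operator
of Lemma~\ref{lem:sector} with $\lambda\epsilon_k$ in place of $\epsilon_k$. Then
\[
e^{tG_\lambda}=w\,(1+\lambda\chi)\;e^{t(1+\lambda\chi)^{-1}A_\lambda}(1+\lambda\chi)^{-1}\;w^{-1}.
\]
Both lemmas apply for $|\lambda|\le\Lambda:=s/(4\Delta)$, and $\Lambda\ge1$. The maps
$w:\X^w\to\X_0$ and $w^{-1}:\X_0\to\X^w$ have norms whose product is at most
$(\max_Iw/\min_Iw)^{1/q}\le e^{3/2}$. On the whole disc, therefore,
\[
\|e^{tG_\lambda}\|\le e^{3/2}\cdot\tfrac54\cdot2<12 .
\]
The function $\lambda\mapsto e^{tG_\lambda}$ is holomorphic there, and the Schwarz lemma gives
\[
\|e^{tG(\zeta)}-e^{tG_*}\|\le24/\Lambda=96\,\Delta\sqrt q .
\]
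Inserting this in Eq.~(\ref{reduction}) proves the proposition.
\end{proof}

\section{Discussion and analysis}\label{sec:disc}

For fixed couplings and bounded times, the HTME and Eq.~(\ref{new}) are both correct to first order
in $\beta$. They differ in the kind of error they make at higher order. Equation~(\ref{new}) slightly
changes the transition weights and the equilibrium populations, and creates no stationary current.
The HTME can create a current, and a weakly damped coherence integrates it. The time $\pi/(\eta|j|)$
used in Theorem~\ref{thm:nogo} is very long for nuclear spins at room temperature. The theorem is not
a prediction of failure in routine experiments. It shows that no condition on the temperature alone
can justify the HTME.

Our results have three limitations. First, the reference dynamics is Eq.~(\ref{lindblad}), so the
errors of the Born-Markov and secular approximations are not included. Second, the small parameter is
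$\beta W$, which grows with the number of spins. Third, we do not claim that $\Gamma_n$ generates a
positive evolution for finite $n$. Any loss of positivity is bounded by Theorem~\ref{thm:main}. When
exact complete positivity is required, one can use $\Gamma_\infty$, which is the prescription of
Ref.~\cite{bengs}. Theorems~\ref{thm:main} and \ref{thm:sharp}(b) show that its worst-case error, of
order $\delta\sqrt{\ln d}$, is the best that spectral densities of accuracy $\delta$ allow.

\section{Summary}

\textbf{1)} The HTME has maximal worst-case error at arbitrarily high temperature, already for six
levels. So does every rational truncation of the Boltzmann factor.

\textbf{2)} One counterterm repairs the linearized equation. Equation~(\ref{new}) has Hilbert-Schmidt
error at most $\frac32(\beta W)^2$ for all times, states and couplings.

\textbf{3)} At order $n$ the trace-norm error is $O([(\beta W)^{n+1}+\delta]\sqrt{\ln d})$, and both
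terms are sharp.

\textbf{4)} The ARH-IME has relative error $O(\beta W)$ for every initial state. The HTME is uniformly
accurate when there is a single transition frequency.

\section{Conclusion}\label{sec:concl}

A high-temperature expansion of spin relaxation can be made accurate over arbitrarily long lifetimes
if it retains the factorized structure that expresses detailed balance. The temperature, the spectral
width and the number of spins then control its error, and the relaxation rates play no role. Whether
gap-independent bounds of this kind survive without the secular approximation remains open.

\appendix

\section{Proof of Lemma~\ref{lem:binomial}}\label{app:binomial}

At $t=1/(2R)$ the mean polarizations are $m=e^{-1}$ and $m'=e^{-1-\theta}$, so $m-m'\ge\theta e^{-2}$.
The characteristic function of $\sum_i\sigma_z^{(i)}$ is $(\cos\lambda+im\sin\lambda)^N$, and likewise
for $m'$. For $0\le\lambda\le N^{-1/2}$ both have modulus at least $\cos^N\lambda\ge\frac12$. Since
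$\tan\lambda\le1$, their phases differ by
\[
\varphi(\lambda)=N[\arctan(m\tan\lambda)-\arctan(m'\tan\lambda)]\ge\tfrac12N\lambda\,(m-m').
\]
By continuity we can choose $\lambda$ so that $\varphi=\min\{1,\theta\sqrt N/(2e^2)\}$. The two
characteristic functions then differ by at least $\sin(\varphi/2)\ge\varphi/3$. This is a lower bound
on the $\ell^1$ distance, and $6e^2<45$.

\section{Proof of Lemma~\ref{lem:sector}}\label{app:sector}

The argument follows the $L^p$ analyticity estimates of Liskevich and Perelmuter \cite{lp}. Kriegler
\cite{kriegler} treated noncommutative semigroups, and Carbonaro and Dragi\v{c}evi\'c \cite{cd} treated
complex coefficients. We prove the form needed here.

For a singular value decomposition $X=\sum_jx_j\ket{\phi_j}\bra{\phi_j'}$, put
$X^\sharp=\sum_jx_j^{p-1}\ket{\phi_j}\bra{\phi'_j}$. For $u\in\X^w$, the map
$Z\mapsto\int w\,\tr(u^{\sharp\dagger}Z)\,dE$ is a positive multiple of a norming functional of $u$. By
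the Lumer-Phillips theorem \cite{lumer}, a bounded operator generates contractions if the real part of
this functional on the image of $u$ is nonpositive for every $u$. It thus suffices to show that
\begin{equation}\label{dissip}
\mathrm{Re}\int\tr\big(u^{\sharp\dagger}K[h]u\big)\,dE\ge0\qquad\text{if }|\arg h_k|\le2\arcsin s ,
\end{equation}
and to take $h_k=\tau w(1+\epsilon_k)$.

The integral equals $\frac14\sum_k\int h_k(t_k+t_{\bar k})\,dE$, where
$t_k=\tr[(\nabla_ku^\sharp)^\dagger\nabla_ku]$. Fix $k$ and $E$, and write
\[
u(E+\omega_k/2)=\sum_jx_j\ket{\phi_j}\bra{\phi'_j},\qquad
u(E-\omega_k/2)=\sum_iy_i\ket{\psi_i}\bra{\psi'_i},
\]
with complete orthonormal bases. For a pair $(i,j)$ abbreviate $x=x_j$, $y=y_i$,
$f=\bra{\psi_i}V_k\ket{\phi_j}$ and $f'=\bra{\psi'_i}V_k\ket{\phi'_j}$. Then
\[
\bra{\psi_i}\nabla_ku\ket{\phi'_j}=fx-f'y,\qquad
\bra{\phi_j}\nabla_{\bar k}u\ket{\psi'_i}=f^*y-f'^*x .
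\]
The same formulas hold for $u^\sharp$, with $x^{p-1}$ and $y^{p-1}$. Writing
$f^*f'=|ff'|e^{i\varphi}$, we find that the pair contributes
\[
(|f|-|f'|)^2(x^p+y^p)+2|ff'|\,z,\qquad
z=x^p+y^p-e^{i\varphi}x^{p-1}y-e^{-i\varphi}xy^{p-1},
\]
to $t_k+t_{\bar k}$.

Let $\kappa=2/p-1=1-2s^2$. We claim that $|\arg z|\le\arcsin\kappa$ when $z\ne0$. This is clear if
$xy=0$. Otherwise we may scale to $x=e^{\xi/p}$ and $y=e^{-\xi/p}$, which gives
\[
z/2=\cosh\xi-\cos\varphi\cosh\kappa\xi+i\sin\varphi\sinh\kappa\xi .
\]
Thus $\mathrm{Re}\,z\ge0$. By the Cauchy-Schwarz inequality and $|\sinh\kappa\xi|\le\kappa|\sinh\xi|$,
\[
\kappa\cos\varphi\cosh\kappa\xi+\sqrt{1-\kappa^2}\,|\sin\varphi\sinh\kappa\xi|
\le\sqrt{\kappa^2+\sinh^2\kappa\xi}\le\kappa\cosh\xi .
\]
This says that $\sqrt{1-\kappa^2}\,|\mathrm{Im}\,z|\le\kappa\,\mathrm{Re}\,z$, which is the claim. Since
$\arcsin\kappa+2\arcsin s=\pi/2$, each contribution multiplied by $h_k$ has nonnegative real part.
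This proves Eq.~(\ref{dissip}).

\section{Proof of Lemma~\ref{lem:mass}}\label{app:mass}

Let $D_0(\tau)=e^{\tau A}$, and for $m\ge1$ let
\[
D_m(\tau)=\tau^m\int_{u_i\ge0,\;u_0+\dots+u_m=1}
e^{\tau u_0A}\chi\,e^{\tau u_1A}\cdots\chi\,e^{\tau u_mA}\,du_1\cdots du_m .
\]
These functions are entire, and in the sector $\|D_m(\tau)\|\le(|\tau|\,\|\chi\|)^m/m!$. For $t>0$ the
disc of radius $st$ about $t$ lies in the sector. Cauchy's estimate for the $m$th derivative gives
\[
\|D_m^{(m)}(t)\|\le\Big(\frac{(1+s)\|\chi\|}s\Big)^m\le2^{-m}.
\]

Let $R=(z-A)^{-1}$ with $z>0$, so that $\|zR\|\le1$. The Laplace transform of $D_m$ is $R(\chi R)^m$.
Since $D_m$ vanishes to order $m$ at the origin, the transform of $D_m^{(m)}$ is $z^mR(\chi R)^m$. The
series $\sum_m(-1)^mD_m^{(m)}(t)$ converges uniformly, has norm at most 2, and has the transform
\[
\sum_m(-z)^mR(\chi R)^m=\big[z(1+\chi)-A\big]^{-1}=\big[z-(1+\chi)^{-1}A\big]^{-1}(1+\chi)^{-1}.
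\]
By uniqueness of the Laplace transform, the series equals $e^{t(1+\chi)^{-1}A}(1+\chi)^{-1}$.

\section*{Data availability}

This work is analytical, and no data were generated.

\begin{thebibliography}{99}
\bibitem{bloch} R. K. Wangsness and F. Bloch, Phys. Rev. \textbf{89}, 728 (1953); F. Bloch, Phys. Rev. \textbf{105}, 1206 (1957).
\bibitem{redfield} A. G. Redfield, Adv. Magn. Reson. \textbf{1}, 1 (1965).
\bibitem{hubbard} P. S. Hubbard, Rev. Mod. Phys. \textbf{33}, 249 (1961).
\bibitem{abragam} A. Abragam, \emph{The Principles of Nuclear Magnetism} (Clarendon, Oxford, 1961).
\bibitem{davies} E. B. Davies, Commun. Math. Phys. \textbf{39}, 91 (1974).
\bibitem{gksl} V. Gorini, A. Kossakowski, and E. C. G. Sudarshan, J. Math. Phys. \textbf{17}, 821 (1976); G. Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976).
\bibitem{hme} J. Jeener, Adv. Magn. Reson. \textbf{10}, 1 (1982); M. H. Levitt and L. Di Bari, Phys. Rev. Lett. \textbf{69}, 3124 (1992).
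\bibitem{bengs} C. Bengs and M. H. Levitt, J. Magn. Reson. \textbf{310}, 106645 (2020).
\bibitem{barbara} T. M. Barbara, Magn. Reson. \textbf{2}, 689 (2021).
\bibitem{rodin} B. A. Rodin and D. Abergel, Magn. Reson. \textbf{3}, 27 (2022).
\bibitem{zt} R. C. Zamar and J. A. Taboada, ``Quantum Markovian master equation in the high-temperature limit,'' arXiv:2508.18385 (2025).
\bibitem{szehr} O. Szehr and M. M. Wolf, J. Math. Phys. \textbf{54}, 032203 (2013).
\bibitem{cubitt} T. S. Cubitt, A. Lucia, S. Michalakis, and D. P\'erez-Garc\'ia, Commun. Math. Phys. \textbf{337}, 1275 (2015).
\bibitem{merkli} M. Merkli, Ann. Phys. \textbf{412}, 167996 (2020).
\bibitem{ikeuchi} T. Ikeuchi and T. Mori, ``Time-uniform error bound for temporal coarse graining in Markovian open quantum systems,'' arXiv:2604.21366 (2026).
\bibitem{pei} J.-H. Pei and J.-F. Chen, ``A nonsecular quantum master equation with detailed balance and second-order error bound,'' arXiv:2611.24911 (2026).
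\bibitem{chen} Z.-Q. Chen, Z. Qian, Y. Hu, and W. Zheng, J. Funct. Anal. \textbf{152}, 255 (1998).
\bibitem{carlen} E. A. Carlen and J. Maas, J. Funct. Anal. \textbf{273}, 1810 (2017).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap.~II.
\bibitem{esposito} M. Esposito and P. Gaspard, Phys. Rev. E \textbf{68}, 066112 (2003).
\bibitem{hjx} U. Haagerup, M. Junge, and Q. Xu, Trans. Am. Math. Soc. \textbf{362}, 2125 (2010).
\bibitem{lp} V. A. Liskevich and M. A. Perelmuter, Proc. Am. Math. Soc. \textbf{123}, 1097 (1995).
\bibitem{kriegler} C. Kriegler, J. London Math. Soc. \textbf{83}, 168 (2011).
\bibitem{cd} A. Carbonaro and O. Dragi\v{c}evi\'c, J. Eur. Math. Soc. \textbf{22}, 3175 (2020).
\bibitem{lumer} G. Lumer and R. S. Phillips, Pac. J. Math. \textbf{11}, 679 (1961).
\end{thebibliography}

\end{document}
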